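\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{latexsym}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{defi}{Definition}
\newtheorem{cor}{Corollary}
\newcommand{\F}{\mathbf{F}_2}
\newcommand{\Zl}{\mathbf{Z}_{(2)}}
\newcommand{\RP}{\mathbf{R}P}
\newcommand{\CP}{\mathbf{C}P}
\newcommand{\BoP}{\mathit{BoP}}
\newcommand{\BP}{\mathit{BP}}
\newcommand{\MU}{\mathit{MU}}
\newcommand{\MSU}{\mathit{MSU}}
\newcommand{\ko}{\mathit{ko}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Sq}{\operatorname{Sq}^2_*}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title{Multiplications on $\BoP$}
\author{Claude}
\date{Autonomous unpublished manuscript}
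\begin{abstract}
Pengelley's spectrum $\BoP$ is the indecomposable summand of $2$-local $\MSU$ which carries the unit. It is an $A_\infty$ algebra over $\MSU$, but it cannot be made into a commutative $\MSU$-ring spectrum, even up to homotopy; this disproves a suggestion of Baker and May. The same obstruction shows that no multiplication on $\BoP$ is $E_3$ or $H_\infty$. In particular $\BoP$ is not an $E_\infty$ ring spectrum, and the Basterra--Mandell theorem that $\BP$ is $E_4$ has no special unitary analogue.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

This paper concerns the multiplicative structure of the spectrum $\BoP$, which Pengelley \cite{Pen} split off from special unitary bordism at the prime~2. It stands to $\MSU$ as $\BP$ stands to $\MU$. Much is known about $\BP$. It is a commutative $\MU$-ring spectrum \cite{Str} and an $E_4$ retract of $\MU$ \cite{BasMan}; see \cite{Lee} for a recent improvement. Lawson \cite{Law} answered May's question about $E_\infty$ structures by showing, with secondary operations, that $\BP$ is not $E_{12}$. For $\BoP$ the only multiplicative result known to us is Kochman's theorem \cite{Koc} that it is a homotopy associative and commutative ring spectrum. Baker and May, at the end of their discussion of $\BoP$ in \cite{BakMay}, suggested that the methods of \cite{EKMM,Str} should construct it as a commutative $\MSU$-ring spectrum.

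Our main results are in \S\ref{sec: induction} and \S\ref{sec: main}. Theorem~\ref{thm: assoc} makes $\BoP$ into an $E_1$ algebra over $\MSU$. Theorem~\ref{thm: comm} shows that it has no structure of commutative $\MSU$-ring spectrum, so that Theorem~\ref{thm: assoc} is best possible. It shows also that the underlying spectrum has no $E_3$ structure and no $H_\infty$ structure, whether related to $\MSU$ or not. The reason is that, for any commutative product, the mod~2 homology of $\BoP$ contains a class of degree~8 whose square is zero. The resulting relation in $\MU_{16}\BoP$ is incompatible with a primary power operation. We do not decide whether the underlying spectrum has an $E_2$ structure.

The known constructions of $A_\infty$ structures on quotients \cite{Rob,Ang} depend on evenness of the homotopy groups, which fails here. We attach cells instead, and use $\ko$ to control the odd homotopy. This is a multiplicative version of the cellular constructions of $\BP$ by Priddy \cite{Pri} and of $\BoP$ by Baker and May. The use of bar spectral sequences in a range of degrees follows \cite{BasMan}. The operation in \S\ref{sec: obstructions} is the one which Strickland \cite{Str}, following Mironov, identified as the obstruction to commutativity of quotients of $\MU$.

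\section{The homology of $\BoP$}

All spectra are localized at 2, and $H_*X$ means homology with coefficients in $\F$. A spectrum is \emph{$N$-connective} if its homotopy vanishes in degrees less than $N$. An element of a graded ring is \emph{decomposable} if it is a sum of products of two elements of positive degree.

\subsection{Pengelley's splitting}

Let $\zeta_i$ be the conjugates of the Milnor generators of the dual Steenrod algebra $\cA_*$. We put $g_1=\zeta_1^4$ and $g_i=\zeta_i^2$ for $i\ge2$. Then $B=\F[g_1,g_2,\dots]$ is a subcomodule algebra of $\cA_*$. The following facts are due to Pengelley \cite{Pen}; see also \cite{BakMay,Wil}.

\begin{prop} \emph{(Properties of $\BoP$.)} \label{prop: BoP}
\begin{enumerate}
\item $\MSU$ is the wedge of $\BoP$, which contains the unit, and of positive suspensions of $\BoP$ and $\BP$.
\item There is an isomorphism of comodules $H_*\BoP\cong\bigoplus_{k\ge0}\Sigma^{8k}B$.
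\item The Hurewicz map $\pi_i\BoP\to H_i\BoP$ is zero for $i>0$.
\item The composite $\BoP\to\MSU\to\ko$ with the Atiyah--Bott--Shapiro orientation is surjective on all homotopy groups, and bijective on those of odd degree. $\Box$
\end{enumerate}
\end{prop}

By (2), $H_*\BoP$ has one non-zero primitive in each degree $8k$, and no others. Since $B_2=0$, none of these lies in the image of the dual Steenrod operation $\Sq$. The images of $H_*\BoP$ and of $H_*\MSU$ in $\cA_*$ are both equal to $B$.

We need two classical facts about $\MSU$ (\cite{CF}; \cite{Sto}, Ch.~X). First, $\pi_i\MSU=0$ when $i\equiv7\pmod 8$. Secondly, for each $j\ge2$ there is an element of $\pi_{2^{j+1}-2}\MSU$ whose image in $\pi_*\MU$ is a polynomial generator.

\subsection{Operations in complex bordism\label{sec: ops}}

We write
$$L=\pi_*\MU=\Zl[x_1,x_2,\dots],\qquad |x_i|=2i,\qquad \mm=(2,x_1,x_2,\dots).$$
For a spectrum $X$, the first factor $\MU$ gives an identification
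$$\pi_*(\MU\wedge\MU\wedge X)=(\MU_*X)[a_1,a_2,\dots],\qquad |a_i|=2i,$$
where the $a_i$ are the usual generators of $\MU_*\MU$. The second factor gives the coaction $\psi\colon\MU_*X\to(\MU_*X)[a_1,a_2,\dots]$. This fixes the Hurewicz image of every homotopy class, and it is multiplicative when $X$ is a ring spectrum. We denote a homotopy class and its Hurewicz image in $\MU_*X$ by the same letter.

Let $s_n(u)$ and $s_{11}(u)$ be the coefficients of $a_n$ and $a_1^2$ in $\psi(u)$. These are Landweber--Novikov operations, and we use the following standard properties \cite{Ada}. Each $s_n$ is a derivation. The number $s_n(x_n)$ is twice a unit if $n+1$ is a power of 2, and a unit otherwise; we arrange that $s_1(x_1)=2$. We have $s_1[\CP^n]=\pm(n+1)[\CP^{n-1}]$, and
\begin{equation}\label{eq: LN} s_1s_1=2s_2+2s_{11}. \end{equation}

Suppose that $X$ is connective and has only even cells. Then $\MU_*X$ is free over $L$, and its quotient by $\mm$ is $H_*X$. We write $\bar u\in H_*X$ for the reduction of $u$. The operation $s_1$ reduces to $\Sq$. For $j\ge2$ we define
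$$\chi_j\colon\ \mm\,\MU_*X\ \lra\ (\mm/\mm^2)\otimes H_*X\ \lra\ H_*X$$
by taking the coefficient of $x_{2^j-1}$. This is natural in $X$. If $X$ is a ring spectrum, then $\chi_j(uv)=\chi_j(u)\bar v$ for $u\in\mm\,\MU_*X$.

\begin{lemma}\label{lemma: chi} For $u\in\mm\,\MU_*X$ and $j\ge 2$ we have $\chi_j(s_1u)=\Sq\,\chi_j(u)$. \end{lemma}

{\it Proof.} The derivation $s_1$ preserves $\mm$ and $\mm^2$. By the Leibniz rule it is enough to show that it carries a polynomial generator of degree $2^{j+1}$ into $\mm^2$. One such generator is $[\CP^{2^j}]$. Its image is a multiple of $[\CP^{2^j-1}]$, which lies in $\mm^2$ because its $s_{2^j-1}$-number is divisible by~4. $\Box$

\subsection{Ring structures in a range}

We shall not assume that a product on $\BoP$ comes from $\MSU$. We also need to treat spectra which agree with $\BoP$ only in a range.

\begin{defi} Let $N$ be a positive even integer or $\infty$. An \emph{$N$-model} is a homotopy associative ring spectrum $R$, with a unit-preserving map $\BoP\to R$ whose cofibre is $N$-connective, such that the ring $T=\MU_*R$ is commutative in degrees less than $N$. \end{defi}

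Since $\BoP$ has only even cells, the map $\BoP\to R$ induces isomorphisms on $H_i$ and $\MU_i$ for $i<N$. For the rest of this section $R$ is an $N$-model, and all elements of $T$ and $H_*R$ are understood to have degree less than~$N$.

Choose elements $b_i\in T$ whose images in $\cA_*$ are the $g_i$. Thus $|b_1|=4$, and $|b_i|=2^{i+1}-2$ for $i\ge2$. Choose $p_k\in T_{8k}$ such that $\bar p_k$ is the non-zero primitive, taking $p_0=1$.

\begin{lemma}\label{lemma: basis} In degrees less than $N$, the ring $T$ is a free module over the polynomial ring $L[b_1,b_2,\dots]$, with basis $p_0,p_1,p_2,\dots$. \end{lemma}

{\it Proof.} Let $b^I$ be a monomial in the $b_i$. The Steenrod coaction sends $\bar b^I\bar p_k$ to $g^I\otimes\bar p_k$, plus terms whose second factor has degree greater than $8k$. By considering the least $k$ which occurs in a linear relation, we see that the $\bar b^I\bar p_k$ are linearly independent. By Proposition~\ref{prop: BoP}(2) and a count of dimensions they form a basis of $H_*R$. The lemma follows, because $T$ is $L$-free in this range. $\Box$

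\subsection{Basic classes}

Let $j\ge2$ and $d=2^{j+1}-2$. There are no primitives in $H_dR$, so every $w\in\pi_dR$ lies in $\mm T$.

\begin{defi} An element $w\in\pi_dR$ is \emph{basic} if $\chi_j(w)=1$. \end{defi}

This condition does not involve the product on $R$. It can however be expressed in terms of the product:
\begin{equation}\label{eq: basic}
w\text{ is basic}\quad\Longleftrightarrow\quad w\equiv x_{2^j-1}\ \text{ modulo 2 and decomposables of }T.
\end{equation}
Indeed Lemma~\ref{lemma: basis} gives $w=nx_{2^j-1}+n'b_j+(\text{decomposables})$, where $n'$ is even since $\bar w=0$. It remains to observe that the expansion of a decomposable element of degree $d$ does not involve $x_{2^j-1}p_0$. Consider a product $mp_k\cdot m'p_l$, where $m,m'$ are monomials in the $x_i$ and $b_i$. If $k=0$ or $l=0$ the assertion is clear. Otherwise $0<|mm'|<d$, because $8\nmid d$, and every term of the expansion is divisible by $mm'$.

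\begin{lemma}\label{lemma: basic}
\begin{enumerate}
\item If there is a map of ring spectra $\MSU\to R$, then for each $j\ge2$ with $2^{j+1}-2<N$ there is a basic element of degree $2^{j+1}-2$ which comes from $\MSU$.
\item There are basic elements in $\pi_6\BoP$ and in $\pi_{14}\BoP$.
\end{enumerate}
\end{lemma}

{\it Proof.} Let $w\in\pi_d\MSU$ map to a polynomial generator of $L$. The ring $\MU_*\MSU$ is polynomial over $L$, with one generator in each even degree $\ge4$. We choose these generators in the kernel of the $L$-algebra map $\MU_*\MSU\to\MU_*\MU\to L$, and let $z$ be the one of degree~$d$. Modulo 2 and decomposables we have $w\equiv\eps x_{2^j-1}+\eps'z$. Mapping to $L$ shows that $\eps=1$. The surjection $\MU_*\MSU\to B$ annihilates $w$ and $x_{2^j-1}$, and it must carry $z$ to an indecomposable element. Hence $\eps'=0$, and (1) follows from (\ref{eq: basic}).

In degrees $0,2,\dots,14$ the dimensions of $H_*\MSU$ are $1,0,1,1,2,2,4,4$, and those of $H_*\BoP$ are $1,0,1,1,2,1,3,3$. By Proposition~\ref{prop: BoP}(1), $\MSU$ agrees in this range with $\BoP\vee\Sigma^{10}\BP$. So its homology has no primitives in degrees 6 and 14. When $j=2$ or $3$, the element $w$ therefore lies in $\mm\,\MU_*\MSU$, and $\chi_j(w)=1$ by the previous paragraph. Its image under the retraction $\MSU\to\BoP$ is basic, by naturality of $\chi_j$. $\Box$

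\subsection{The exterior generators\label{sec: ext}}

Let $w_j$ be a basic element of degree $d=2^{j+1}-2$, where $2^{j+1}<N$. The group $\pi_{d+1}R$ is a quotient of $\pi_{d+1}\BoP$, which vanishes by Proposition~\ref{prop: BoP}(4). So $w_j$ extends over $S^d\cup_\eta e^{d+2}$. The top cell provides an element $y_j\in T$ of degree $2^{j+1}$ with
\begin{equation}\label{eq: y} \psi(y_j)=y_j+a_1w_j . \end{equation}
Since $\bar w_j=0$, the class $\bar y_j$ is primitive. If $w_j$ comes from $\MSU$, we make the extension in $\MSU$.

\begin{lemma}\label{lemma: ext} Suppose that the basic elements concerned exist.
\begin{enumerate}
\item For a finite set $J\subset\{2,3,\dots\}$, the product $y_J=\prod_{j\in J}y_j$ reduces to the non-zero primitive of its degree.
\item We have $\bar y_j^{\,2}=0$.
\end{enumerate}
\end{lemma}

{\it Proof.} We prove (1) by induction on $|J|$. Let $j$ be the largest element of~$J$. Since $s_1y_J=\sum_{i\in J}w_i\,y_{J\setminus i}$, we have $\chi_j(s_1y_J)=\bar y_{J\setminus j}$, which is a non-zero primitive by induction. If $y_J$ lay in $\mm T$, Lemma~\ref{lemma: chi} would put this primitive in the image of $\Sq$. That is impossible.

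If (2) failed, then $u=y_j^2-y_{j+1}$ would lie in $\mm T$. But $s_1u=2w_jy_j-w_{j+1}$, so that $\chi_{j+1}(s_1u)=1$. This contradicts Lemma~\ref{lemma: chi} in the same way. $\Box$

\medskip
Every multiple of 8 is the degree of exactly one $y_J$, so these products can serve as the $p_k$.

\begin{cor}\label{cor: ring} If there is a map of ring spectra $\MSU\to R$, then in degrees less than $N$
$$H_*R\ \cong\ \F[\bar b_1,\bar b_2,\dots]\otimes\F[\bar y_2,\bar y_3,\dots]/(\bar y_2^{\,2},\bar y_3^{\,2},\dots),$$
and $\MU_*\MSU\to T$ is surjective in these degrees. \end{cor}

{\it Proof.} Combine Lemmas~\ref{lemma: basis}, \ref{lemma: basic}(1) and~\ref{lemma: ext}. The $y_j$ come from $\MSU$. The $b_i$ can be chosen to do so, since $H_*\MSU$ maps onto $B$. $\Box$

\section{An associative structure}

\subsection{Cell algebras\label{sec: cells}}

We work with $E_1$ algebras in the category of modules over the $E_\infty$ ring $\MSU$. The spectrum $\ko$ is one of these, because the Atiyah--Bott--Shapiro orientation is an $E_\infty$ map \cite{Joa}.

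Let $R$ be such an algebra, let $X$ be a finite wedge of $2n$-spheres with $n\ge1$, and let $\phi\colon X\to R$ be a map of spectra. To \emph{attach cells} of dimension $2n+1$ along $\phi$ is to form the pushout of algebras
$$R'\ =\ R\sqcup_{\mathbf{T}(X)}\MSU ,$$
where $\mathbf{T}(X)$ is the free algebra on $X$, and maps to $\MSU$ by its augmentation. We recall two standard properties of this construction.

First, $R'$ has a filtration whose $k$th quotient is the smash product of $(\Sigma X)^{\wedge k}$ with the $(k+1)$-fold smash power of $R$ over $\MSU$. Suppose that $R$ is itself obtained from $\MSU$ by attaching cells of dimension at least~3. It follows that
\begin{equation}\label{eq: cells}
\text{the cofibre of }\ R\cup_\phi CX\lra R'\ \text{ is $(2n+3)$-connective.}
\end{equation}

Secondly, $G=H\F\wedge_{\MSU}R$ is then an augmented algebra over $H\F$, with cells in the same dimensions as those of $R$. Its bar construction $H\F\wedge_GH\F$ is the wedge of $H\F$ and the suspension of the derived indecomposables of~$G$ \cite{BasMan2}. It therefore has one cell of dimension $m+1$ for each $m$-cell of $R$, and no other cells of positive dimension.

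\begin{defi} An \emph{$n$-stage} is an algebra $R$, with a map of algebras $R\to\ko$, such that
\begin{enumerate}
\item $R$ is obtained from $\MSU$ by attaching finitely many cells, of odd dimensions between $3$ and $2n-1$;
\item the cofibre of $\BoP\to\MSU\to R$ is $2n$-connective.
\end{enumerate}
\end{defi}

Thus $\MSU$ is a 1-stage. An $n$-stage is of finite type. It is a $2n$-model, since its $\MU$-homology is a quotient of that of $\MSU$ in degrees less than~$2n$.

\subsection{The homology of a stage}

\begin{prop}\label{prop: odd} If $R$ is an $n$-stage, then $H_{2n+1}R=0$. \end{prop}

{\it Proof.} Write $\Pi=H_*\MSU$ and $M=H_*R$, and let $G$ be as in \S\ref{sec: cells}. We show that $M_{2n+1}$ embeds in the indecomposables of $\pi_{2n+1}G$, and then that there are no such indecomposables.

By Corollary~\ref{cor: ring}, we can choose polynomial generators of $\Pi$ so that those of degree less than $2n$ consist of lifts of the $\bar b_i$, lifts of the $\bar y_j$, and elements which map to zero. These last elements, together with those squares of the lifts of the $\bar y_j$ which have degree less than $2n$, form a regular sequence. Let $I$ be the ideal which they generate. Then $\Pi/I\to M$ is an isomorphism in degrees less than $2n$. The algebra $\Lambda=\Tor^\Pi(\F,\Pi/I)$ is exterior on classes $e_i\in\Tor_1$, whose total degrees are odd and lie between 3 and $2n-1$.

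Consider the K\"unneth spectral sequence
$$E^2_{s,t}=\Tor^\Pi_{s,t}(\F,M)\ \Longrightarrow\ \pi_{s+t}G .$$
It is multiplicative, as one sees by constructing it from the Whitehead filtrations of $H\F\wedge\MSU$ and $H\F\wedge R$. The kernel and cokernel of $\Pi/I\to M$ lie in degrees $\ge2n$, so their groups $\Tor_{s,t}$ vanish for $t<2n+2s$. Hence $\Lambda_{s,t}\to E^2_{s,t}$ is bijective when $t<2n$, and also when $s\ge2$ and $t\le2n$. The $e_i$ have filtration~1, so they and their products are permanent cycles. It follows that no differential originates in total degree $\le2n+2$, and that $E^2=E^\infty$ in total degrees $\le2n+1$. In particular $E^2_{0,2n+1}=M_{2n+1}$ is a subgroup of $\pi_{2n+1}G$.

Lift the $e_i$ to $\pi_*G$. A square or commutator of these lifts has even degree and filtration at most~1, so it vanishes if its degree is less than $2n$. Thus $\pi_*G$ agrees with the algebra $\Lambda$ in degrees less than $2n$. A decomposable element of degree $2n+1$ is a sum of words in the $e_i$ of length at least~3. Any two letters of such a word have total degree less than $2n$, so the element is a sum of distinct square-free monomials. These monomials are linearly independent modulo filtration~0. Therefore $M_{2n+1}$ embeds in the indecomposables.

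Now consider the bar spectral sequence
$$E^2_{s,t}=\Tor^{\pi_*G}_{s,t}(\F,\F)\ \Longrightarrow\ \pi_{s+t}(H\F\wedge_GH\F).$$
The indecomposables of degree $2n+1$ form the group $E^2_{1,2n+1}$. A differential into this group starts in a bidegree with $s\ge3$ and $s+t=2n+3$. Since $t\le2n$, the reduced bar complex shows that the $E^2$ term in that bidegree depends only on the algebra $\pi_*G$ in degrees less than $2n$. It therefore equals $\Tor^\Lambda_{s,t}(\F,\F)$, which vanishes because $s+t$ is odd. So $E^2_{1,2n+1}$ survives. But the abutment vanishes in degrees greater than $2n$, by \S\ref{sec: cells}. Hence $E^2_{1,2n+1}=0$. $\Box$

\subsection{The induction\label{sec: induction}}

\begin{prop}\label{prop: step} Every $n$-stage can be extended to an $(n+1)$-stage by attaching cells of dimension $2n+1$. \end{prop}

{\it Proof.} Let $R$ be an $n$-stage, and let $C$ be the cofibre of $\BoP\to R$. The map $\pi_{2n-1}\BoP\to\pi_{2n-1}R$ is injective, because its composite with the map to $\pi_{2n-1}\ko$ is injective.

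Give $\Sigma^{-1}C$ a cell structure with no cells below dimension $2n-1$. By the injectivity just noted, $\Sigma^{-1}C\to\BoP$ is null on the $(2n-1)$-skeleton. Its restriction to the $2n$-skeleton therefore factors through a wedge of $2n$-spheres. By Proposition~\ref{prop: BoP}(3), the boundary map $H_{2n+1}C\to H_{2n}\BoP$ is zero. Proposition~\ref{prop: odd} now gives $H_{2n+1}C=0$. Since $C$ is of finite type, it follows that $H_{2n+1}(C;\Zl)=0$, and that $\pi_{2n}C=H_{2n}(C;\Zl)$ is free of finite rank.

The same injectivity shows that $\pi_{2n}R\to\pi_{2n}C$ is surjective. Lift a basis of $\pi_{2n}C$ to $\pi_{2n}R$. By Proposition~\ref{prop: BoP}(4), we can alter the lifts by elements of $\pi_{2n}\BoP$ so that they map to zero in $\ko$. Let $\phi\colon X\to R$ represent the resulting classes, and attach cells along $\phi$ to obtain $R'$. The map to $\ko$ extends over $R'$. The spectrum $C\cup_\phi CX$ has no integral homology in degrees $\le2n+1$. By (\ref{eq: cells}), the cofibre of $\BoP\to R'$ is $(2n+2)$-connective. $\Box$

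\begin{thm}\label{thm: assoc} The spectrum $\BoP$ admits the structure of an $E_1$ algebra over $\MSU$, whose unit map $\MSU\to\BoP$ is a retraction. \end{thm}

{\it Proof.} Start with $\MSU$, apply Proposition~\ref{prop: step} repeatedly, and let $R$ be the colimit of the stages. Then $\BoP\to\MSU\to R$ is an equivalence. $\Box$

\medskip
The unit map is a split epimorphism of spectra, and it is multiplicative. So the underlying ring spectrum is homotopy commutative, and Theorem~\ref{thm: assoc} refines the existence statement of \cite{Koc}. We shall see that the commuting homotopy cannot be chosen $\MSU$-linear.

\section{Obstructions to commutativity\label{sec: obstructions}}

An \emph{$H_3$ structure} on a spectrum is a structure of algebra, in the stable homotopy category, over the free $E_3$ algebra monad
$$X\ \longmapsto\ \bigvee_{k\ge0}\Conf_k(\mathbf{R}^3)_+\wedge_{\Sigma_k}X^{\wedge k}.$$
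Both $E_3$ structures and $H_\infty$ structures \cite{BMMS} give rise to $H_3$ structures. A \emph{commutative $\MSU$-ring spectrum} is a commutative monoid in the homotopy category of $\MSU$-modules \cite{EKMM}.

Until \S\ref{sec: main} we assume, with a view to a contradiction, that $R$ is equivalent to $\BoP$ as a spectrum, and that either
\begin{enumerate}
\item[(I)] $R$ has an $H_3$ structure, or
\item[(II)] $R$ is a commutative $\MSU$-ring spectrum.
\end{enumerate}
In both cases $R$ is a homotopy commutative ring spectrum. Its unit generates $\pi_0R=\Zl$, so after rescaling the equivalence it is an $\infty$-model. As before $T=\MU_*R$.

\subsection{A quadratic operation}

Let $E$ be one of the $E_\infty$ rings $\MU$ and $\MU\wedge\MU$, and put $T_E=\pi_*(E\wedge R)$. Thus $T_E$ is $T$ or $T[a]=T[a_1,a_2,\dots]$. It is torsion-free and concentrated in even degrees.

In the next proposition $\eps$ stands for an element of $\F$, and $\lambda$ for an element of $\pi_2E$. They may differ from one formula to another, and their values will not matter.

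\begin{prop} \emph{(Properties of the operation $Q$.)} \label{prop: Q}
There are functions $Q\colon(T_E)_d\to(T_E/2)_{2d+2}$, and a symmetric $\pi_*E$-bilinear pairing $\{\ ,\ \}\colon T_E\times T_E\to T_E/2$ of degree $2$ which is a derivation in each variable, with the following properties.
\begin{enumerate}
\item $Q(u+v)=Qu+Qv+\eps\{u,v\}+\lambda uv$.
\item $Q(uv)=u^2Qv+v^2Qu+\eps uv\{u,v\}+\lambda u^2v^2$.
\item $Q$ carries $\pi_*E$ into $\pi_*E/2$. Modulo decomposables of $L/2$ we have $Qx_1\equiv x_3$ and $Qx_3\equiv x_7$.
\item The inclusion $T\subset T[a]$ commutes with $Q$ and with the pairing, and $\psi(Qu)=Q(\psi u)+\lambda(\psi u)^2$.
\end{enumerate}
\end{prop}

{\it Proof.} \emph{Case} (I). The module $E\wedge R$ is an $H_3$ algebra over $E$. We orient $E$ by its first factor. The spectrum $\Conf_2(\mathbf{R}^3)_+\wedge_{\Sigma_2}(S^{2k})^{\wedge2}$ is the Thom spectrum of a complex bundle over $\RP^2$. By the Thom isomorphism, an element $u$ of degree $2k$ therefore has a power
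$$P(u)=u^2+Q(u)z\ \in\ (E\wedge R)^*\RP^2=T_E[z]/(2z,z^2),$$
where $z$ is the Euler class of the complexified tautological bundle. This defines $Q$. The pairing is the Browder bracket, reduced modulo~2.

It suffices to prove (1) and (2) in the mod~2 homotopy of the free $E_3$ algebra over $E$ on $u$ and $v$, and then to map to $E\wedge R$. The cross term in (1) lies in a suspension of $E\wedge S^2_+$. In the relevant degree, the mod~2 homotopy of this is spanned by $\{u,v\}$ and the $\lambda uv$.

The element $Q(uv)$ lies in the summand of weight two in each variable, in degree two above the bottom cell. By Cohen's calculation (\cite{CLM}, Part III), the mod~2 homology of the corresponding extended power has basis
$$u^2Q_2v,\quad v^2Q_2u,\quad Q_1u\,Q_1v,\quad uv\{u,v\}$$
in this degree, and the Cartan formula expresses $Q_2(uv)$ as their sum. These four classes lift to mod~2 $E$-homology, with $Q$ lifting $Q_2$. Together with the $\lambda u^2v^2$ they span that group, by the Atiyah--Hirzebruch spectral sequence. The lift of $Q_1u$ is an integral class of odd degree, and so it vanishes in $T_E$. This proves (2).

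Property (4) is naturality for the two $E_\infty$ maps $\MU\to\MU\wedge\MU$. The second map changes the orientation, which multiplies the Thom class by a unit $1+\lambda z$.

The first assertion of (3) is naturality for the unit of $R$. The congruences are known (compare \cite{Str}), and we recall a proof. Let $F$ be the universal formal group law, with 2-series $[2](t)=\sum c_kt^k$. By \cite{Qui}, $P$ lifts to a ring homomorphism $L\to L[[z]]/([2](z)/z)$, and $t(t+_Fz)$ is a homomorphism from $F$ to $P_*F$. Let $m$ be 4 or 8. Map $L$ to $\F[v]/(v^2)$ by sending $x_{m-1}$ to $v$ and the other generators to zero. Then $[2](t)=vt^m$, and compatibility with the 2-series gives
$$vzt^m\ =\ \sum_{k\ge2}P(c_k)\bigl(t(t+_Fz)\bigr)^k .$$
For reasons of degree $P(c_k)$ is a multiple of $v$, and it vanishes for $k>m/2$. So we may replace $t(t+_Fz)$ by $t^2+zt$, and the coefficient of $t^m$ gives $P(c_{m/2})=vz$. The element $c_{m/2}$ is a polynomial generator of $L$. By (1) and (2), $Q$ sends decomposables, and multiples of 2 in positive degree, to decomposables. The congruences follow.

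\smallskip
\emph{Case} (II). The construction above applies to the $E_\infty$ ring $\MSU$ in place of $R$, and the bracket is then zero. By Corollary~\ref{cor: ring}, the map $\pi_*(E\wedge\MSU)\to T_E$ is surjective. By (1), $Q$ will descend to $T_E$ if it carries the kernel of this map to zero in $T_E/2$.

Let $u\ne0$ be in the kernel. The $E_\infty$ ring $A=E\wedge\MSU$ has even homotopy, $u$ is not a zero divisor in $\pi_*A$, and $E\wedge R$ is an even commutative $A$-ring spectrum. Strickland associates to a product $\varphi$ on the module $A/u$ a commutativity defect $c(\varphi)\in\pi_*A/u$. He proves that $c(\varphi)\equiv Qu$ modulo $(2,u)$, and that $c(\varphi)$ becomes divisible by 2 in every even commutative $A$-ring spectrum in which $u$ vanishes (\cite{Str}, Propositions 3.1 and 3.15). So $Q$ descends, and properties (1)--(4) descend with it. $\Box$

\subsection{The relation in degree 16}

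By Lemma~\ref{lemma: basic}(2) we can choose basic elements $w=w_2$ and $W=w_3$. Put $y=y_2$ and $Y=y_3$, so that
$$|w|=6,\qquad|y|=8,\qquad|W|=14,\qquad|Y|=16 .$$
By Lemma~\ref{lemma: ext} we may take $p_1=y$ and $p_2=Y$. Define
$$U_0=\Zl[x_1,\dots,x_6,b_1,b_2],\qquad U=U_0\oplus U_0\,y .$$
Then $U$ contains all elements of $T$ of degree $\le12$, and $U_0$ contains all those of degree $\le6$. Hence $\psi(U_0)\subset U_0[a]$ and $\psi(U)\subset U[a]$. By (\ref{eq: basic}) we have $W\equiv x_7$ modulo $2T+U$. Lemma~\ref{lemma: basis} therefore gives
\begin{equation}\label{eq: low}
T\ =\ U\ \oplus\ U_0\{W,\,b_3,\,x_8,\,Y,\,x_9\}\qquad\text{in degrees}\le18 .
\end{equation}

\begin{lemma}\label{lemma: relation} There are $\alpha,\beta\in U_0$ and $c\in\Zl$ such that
\begin{equation}\label{eq: rel} y^2\ =\ \alpha y+\beta+c\,(x_1W-2Y), \end{equation}
and $\alpha$ is not divisible by $2$. \end{lemma}

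{\it Proof.} By (\ref{eq: low}) we can write
$$y^2=\alpha y+\beta+c\,x_1W+e\,x_1b_3+e'x_8+e''Y$$
with $\alpha,\beta\in U_0$ and with scalars $c,e,e',e''$. The derivation $s_8$ annihilates $Y$ and all decomposables of degree 16, and $s_8x_8$ is a unit. So $e'=0$. Applying $s_1$ and using (\ref{eq: y}), we obtain
$$2wy=(s_1\alpha)y+\alpha w+s_1\beta+(2c+e'')W+2e\,b_3+e\,x_1s_1b_3 ,$$
where $x_1s_1b_3\in U$. The coefficients of $b_3$ and $W$ give $e=0$ and $e''=-2c$. The coefficient of $y$ then gives $s_1\alpha=2w$.

Suppose that $\alpha=2\alpha'$, so that $s_1\alpha'=w$. Since $\alpha'\in U_0$ has degree~8, it is the sum of a multiple of $b_1^2$ and an element $\alpha''\in\mm T$. Now $s_1(b_1^2)=2b_1s_1b_1$ lies in $\mm^2T$, because $T_2=L_2$. So Lemma~\ref{lemma: chi} gives $1=\chi_2(w)=\Sq\,\chi_2(\alpha'')$. This is absurd, since $\chi_2(\alpha'')\in H_2R=0$. $\Box$

\subsection{The parity of $c$}

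We apply $Q$ to the relation (\ref{eq: rel}) twice. The first time we discard almost everything.

\begin{lemma}\label{lemma: even} The number $c$ is even. \end{lemma}

{\it Proof.} Let $K=\F[x_3,x_7]/(x_3^2,x_7^3)$. It is non-zero only in degrees $0$, $6$, $14$, $20$, $28$ and $34$. Map $L[b_1,b_2,\dots]$ to $K$ by sending all generators other than $x_3$ and $x_7$ to zero. By Lemma~\ref{lemma: basis} this extends to a module homomorphism $\rho\colon T\to K$ with $\rho(p_k)=0$ for $k>0$. Since $K$ vanishes in positive degrees divisible by~8, $\rho$ is a ring homomorphism. We have $\rho(W)=x_7$, and $\rho(\lambda)=0$ for $\lambda\in L_2$.

Let $u$ be a monomial of degree 16 in the $x_i$ and $b_1,b_2,b_3,y$. For any $v$, the bracket $\{u,v\}$ is a sum of multiples of the partial derivatives of $u$ with respect to $b_1,b_2,b_3,y$. These have degrees $12,10,2,8$, so $\rho\{u,v\}=0$. The same is trivially true for $u=2Y$. By Proposition~\ref{prop: Q}(1) and (2), $\rho Q$ is therefore $\Zl$-linear on the submodule of $T_{16}$ spanned by $2Y$ and the decomposables. Also $\rho Q(2Y)=0$.

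For a product $uv$ of degree 16, Proposition~\ref{prop: Q}(2) gives
$$\rho Q(uv)=\rho(u)^2\rho(Qv)+\rho(v)^2\rho(Qu).$$
If $u\in U$ has positive degree, then $\rho(u)$ is $0$ or $x_3$, and so $\rho(u)^2=0$. Hence $\rho Q$ annihilates $y^2$, $\alpha y$ and $\beta$. On the other hand
$$\rho Q(x_1W)=x_7^2\,\rho(Qx_1)=x_3x_7^2\ \ne\ 0$$
by Proposition~\ref{prop: Q}(3). Applying $\rho Q$ to (\ref{eq: rel}) gives $c\,x_3x_7^2=0$. $\Box$

\subsection{The element $Qy$}

Let $\cU_0\subset\cU\subset\cV$ be the images in $T/2$ of $U_0$, of $U$, and of $L[b_1,b_2,\dots]\{1,y\}$. By Lemma~\ref{lemma: even} we have
\begin{equation}\label{eq: rel2} y^2=\alpha y+\beta\qquad\text{in }T/2 , \end{equation}
so that $\cU$ and $\cV$ are subrings. They contain all elements of degree $\le12$ and $\le14$ respectively. By Lemma~\ref{lemma: basis}, the quotients of $T/2$ by $\cU$ and by $\cV$ are free modules over the domain $\cU_0$. Since $\alpha\ne0$ in $\cU_0$, we have a cancellation rule:
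\begin{equation}\label{eq: cancel}
\alpha u\in\cU\ \Rightarrow\ u\in\cU,\qquad\qquad \alpha u\in\cV\ \Rightarrow\ u\in\cV .
\end{equation}

\begin{lemma}\label{lemma: bracket} We have $\{y,b_1\}\in\cU$, and $\{u,v\}\in\cV$ for all $u,v\in U$. \end{lemma}

{\it Proof.} For any $v$, equation (\ref{eq: rel2}) gives
$$\alpha\{y,v\}=y\{\alpha,v\}+\{\beta,v\}.$$
The brackets $\{b_1,b_1\}$ and $\{b_2,b_1\}$ have degree at most 12. So when $v=b_1$ the right side lies in $\cU$, and (\ref{eq: cancel}) gives $\{y,b_1\}\in\cU$. The bracket $\{b_2,b_2\}$ has degree 14, so taking $v=b_2$ gives $\{y,b_2\}\in\cV$ in the same way. Then $v=y$ gives $\{y,y\}\in\cV$. The rest follows from the Leibniz rule. $\Box$

\begin{lemma}\label{lemma: in} The element $Qy$ lies in $\cV$. \end{lemma}

{\it Proof.} The elements $Qx_i$ lie in $L/2$, and $Qb_1$, $Qb_2$ have degrees 10 and 14. By Proposition~\ref{prop: Q} and Lemma~\ref{lemma: bracket}, $Q$ therefore carries $U_0$ into $\cV$. By the same results, modulo $\cV$ we have
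$$Q(y^2)\equiv0,\qquad Q(\alpha y+\beta)\equiv\alpha^2Qy .$$
The remaining term of (\ref{eq: rel}) is $2u$, where $u=(c/2)(x_1W-2Y)$. The reduction of $u$ modulo~2 lies in $\cV$, and hence so does $Q(2u)=u^2Q(2)$. The cross terms in Proposition~\ref{prop: Q}(1) which involve $2u$ are zero. Applying $Q$ to (\ref{eq: rel}) thus gives $\alpha^2Qy\in\cV$, and we use (\ref{eq: cancel}) twice. $\Box$

\medskip
We now show that the coaction forces $Qy$ to involve $x_1Y$.

\begin{lemma}\label{lemma: out} The element $Qy$ does not lie in $\cV$. \end{lemma}

{\it Proof.} By (\ref{eq: basic}), $w$ is the sum of an odd multiple of $x_3$, an even multiple of $b_2$, and a linear combination of $x_1^3$, $x_1x_2$ and $x_1b_1$. So $\{y,w\}$ is a multiple of $x_1\{y,b_1\}$, and it lies in $\cU$ by Lemma~\ref{lemma: bracket}. Since $Qx_1$, $Qx_2$ and $Qb_1$ have degree at most 10, Proposition~\ref{prop: Q} gives
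$$Qw\equiv Qx_3\equiv x_7\equiv W\pmod{\cU}.$$

Write $q=Qy$. The element $Qa_1$ belongs to $\pi_6(\MU\wedge\MU)/2$, which is contained in $\cU[a_1,a_2,a_3]$. By (\ref{eq: y}) and Proposition~\ref{prop: Q}, modulo $\cU[a_1,a_2,a_3]$ we therefore have
\begin{equation}\label{eq: Nishida}
\psi(q)\ \equiv\ Q(y+a_1w)\ \equiv\ q+a_1^2\,Qw\ \equiv\ q+a_1^2W .
\end{equation}

Suppose that $q\in\cV$. Since $q$ has degree 18, (\ref{eq: low}) gives
$$q=u+mW+m'b_3+m''x_8+m'''x_9 ,$$
where $u\in\cU$ and $m,m',m'',m'''\in\cU_0$. By (\ref{eq: Nishida}), $s_9q=s_8q=0$. The derivations $s_8$ and $s_9$ annihilate the subring generated by the elements of degree $\le14$, while $s_9x_9$ and $s_8x_8$ are units. So $m'''=0$, and then $m''=0$. Further, $\psi(W)=W$ and $\psi(b_3)-b_3\in U[a]$. Hence
$$\psi(q)-q\ \equiv\ (\psi m-m)W+(\psi m'-m')b_3\pmod{\cU[a]},$$
and comparison with (\ref{eq: Nishida}) gives $\psi m-m=a_1^2$ in $T[a]/2$.

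Lift $m$ to $T_4$. As $T_2=\Zl x_1$, we have
$$\psi m-m=\mu\,x_1a_1+(s_{11}m)\,a_1^2+(s_2m)\,a_2$$
for some $\mu\in\Zl$. We have shown that $\mu$ and $s_2m$ are even, and that $s_{11}m$ is odd. But $s_1s_1m=2\mu$, so (\ref{eq: LN}) gives $\mu=s_2m+s_{11}m$. This is a contradiction. $\Box$

\subsection{Non-existence of commutative structures\label{sec: main}}

Lemmas~\ref{lemma: in} and~\ref{lemma: out} contradict one another. So neither of the hypotheses (I) and (II) can hold, and we have proved the following theorem.

\begin{thm}\label{thm: comm}
\begin{enumerate}
\item No commutative $\MSU$-ring spectrum has underlying spectrum $\BoP$.
\item The spectrum $\BoP$ has no $H_3$ structure. In particular it has no $H_\infty$ structure, and no $E_n$ structure for $3\le n\le\infty$. $\Box$
\end{enumerate}
\end{thm}

An $E_2$ algebra over $\MSU$ is a commutative $\MSU$-ring spectrum. Together with Theorem~\ref{thm: assoc}, this determines the level of structure over $\MSU$ exactly.

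\begin{cor} The spectrum $\BoP$ admits the structure of an $E_n$ algebra over $\MSU$ if and only if $n\le1$. $\Box$ \end{cor}

\noindent{\bf Notes.}
\begin{enumerate}
\item Theorem~\ref{thm: comm} allows any module structure and any product on $\BoP$. No compatibility with Pengelley's splitting, with Kochman's product, or with the algebra of Theorem~\ref{thm: assoc} is assumed.
\item The proof excludes the two parities of $c$ by different means. Odd values are excluded by the class $x_3x_7^2$, which survives modulo $(2,x_1)$. Even values are excluded by the term $x_1Y$ in $Qy$, which is invisible modulo $x_1$.
\item An $E_2$ structure on the underlying spectrum does not provide the operation $Q$, whose definition uses the top cell of $\RP^2$. The existence of such a structure is the one case left open by Theorems~\ref{thm: assoc} and~\ref{thm: comm}.
\end{enumerate}

\end{document}
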